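\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}

\title{A Positivity Criterion for Bourgain--Brezis Sum-Space Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang recently disproved the $H^{1/2}+W^{1,1}$ estimate proposed by Bourgain and Brezis. We give a necessary and sufficient condition for estimates of this type, valid for every cancelling system of constant rank on the torus and all $s>0$ and $1<p<\infty$. The constraint can be imposed on both terms of an $H^{-s,p}+L^1$ decomposition, at comparable cost, if and only if every solution of the constraint of the form
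$$
 (\text{constant vector})\times(\text{nonnegative measure})
$$
lies locally in $H^{-s,p}$. The same condition decides whether a bounded solution and an $H^{s,p'}$ solution of the dual system can be replaced by one solution with both properties. It always holds when $sp'>N-1$, so the Bourgain--Brezis phenomenon extends below the critical line $sp'=N$ for every such system. We compute the threshold for first-order constraints and for $\C$-elliptic operators, where it is determined by flat measures. We also construct a differential system for which flat measures give the wrong threshold.
\end{abstract}

\section{Introduction}

\subsection{From bounded solutions to sum spaces}

Let $N\geq2$ and let $f\in L^N(\T^N)$ have mean zero. The equation $\operatorname{div}Y=f$ has a bounded solution, by the Sobolev inequality and duality. It has a $W^{1,N}$ solution, by elliptic regularity. Bourgain and Brezis \cite{BB03} proved that one solution can have both properties, and they extended this to Hodge systems in \cite{BB07}.

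Read in this way, their theorem suggests a question that makes sense at every regularity. Suppose that an underdetermined system has a bounded solution and a solution in a given Sobolev space. Does it have a solution in the intersection? For the divergence and the space $H^{1/2}$, the dual form of the question is the estimate
\begin{equation*}
 \norm[H^{1/2}+W^{1,1}]{\varphi}\leq C\norm[H^{-1/2}+L^1]{\nabla\varphi},
 \qquad \int_{\T^N}\varphi=0.
 \tag{OP}\label{eq:OP}
\end{equation*}
It was proposed in \cite[(1.16)]{BB03} in connection with phases of circle-valued maps, and it is Open Problem~7.1 of \cite{Brezis}. Zhang \cite{Zhang} showed that it is false. Thus the answer is positive in $W^{1,N}$ and negative in $H^{1/2}$. This paper identifies the property that separates the two cases, for an arbitrary system of constant rank.

\subsection{The criterion and the main results}

Let $E$ be a finite-dimensional complex Hilbert space. A \emph{constraint} is a smooth map $\xi\mapsto P(\xi)$, positively homogeneous of degree zero, from $\R^N\setminus\{0\}$ to the orthogonal projections of $E$. We let it act on $\T^N=\R^N/\Z^N$ as a Fourier multiplier, with $P(0)=0$, and we put $Q=I-P$.

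A homogeneous constant-coefficient operator $\mathcal B$ of constant rank defines a constraint by $\ker P(\xi)=\ker\mathcal B(\xi)$. Then $PY=PY'$ means $\mathcal BY=\mathcal BY'$, and $PF=F$ means that $F$ lies in the range of $\mathcal B^*$. For the divergence, $P$ is the projection onto gradients.

We assume that $P$ is \emph{cancelling}, that is, the space $E_0=\bigcap_{\xi\neq0}\ran P(\xi)$ is trivial. Nothing is lost by this, since in general $P(\xi)$ is the direct sum of the identity on $E_0$ and a cancelling constraint on $E_0^\perp$.

A \emph{positive solution with direction $v$}, where $v\in E$ and $|v|=1$, is a nonnegative tempered measure $\sigma$ on $\R^N$ such that $v\sigma$ obeys the constraint:
\begin{equation}
 \widehat\sigma(\xi)\,Q(\xi)v=0\quad\text{on }\R^N\setminus\{0\}.
 \label{eq:positive}
\end{equation}

Throughout, $s>0$, $1<p,r<\infty$, and $q=p'$. We use the dual pair of Triebel--Lizorkin spaces
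$$
 X=F^{-s}_{p,r}(\T^N;E),\qquad X^*=F^{s}_{q,r'}(\T^N;E).
$$
For $r=2$ these are the Bessel potential spaces $H^{-s,p}$ and $H^{s,q}$. For $r=p$ and nonintegral $s$, the space $X^*$ is the Slobodeckij space $W^{s,q}$. We write $X_P$ and $L^1_P$ for the subspaces on which $PF=F$. The norm of a sum space is the infimum of the sum of the two norms over all decompositions.

\begin{theorem}[Positivity criterion]\label{thm:main}
For a cancelling constraint $P$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] Every positive solution belongs to $H^{-s,p}_{\loc}(\R^N)$.
\item[\rm(b)] There is $C$ such that $\norm[X_P+L^1_P]{F}\leq C\norm[X+L^1]{F}$ for all smooth $F=PF$.
\item[\rm(c)] There is $C$ with the following property. If $F=PF=F_0+F_1$ with $F_0\in X$ and $F_1\in L^1$, then $F=F_0'+F_1'$ with $PF_i'=F_i'$ and
$$
 \norm[X]{F_0'}\leq C\norm[X]{F_0},\qquad \norm[1]{F_1'}\leq C\norm[1]{F_1}.
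$$
\item[\rm(d)] $P(L^\infty)\cap P(X^*)=P(L^\infty\cap X^*)$.
\item[\rm(e)] There is $C$ with the following property. If $Y_0\in L^\infty$, $Y_1\in X^*$ and $PY_0=PY_1$, then some $Y$ satisfies
$$
 PY=PY_0,\qquad \norm[\infty]{Y}\leq C\norm[\infty]{Y_0},\qquad
 \norm[X^*]{Y}\leq C\norm[X^*]{Y_1}.
$$
\end{enumerate}
Moreover, there is a number $s_P(p)\in[0,(N-1)/q]$, independent of $r$, such that these statements hold exactly when $s>s_P(p)$.
\end{theorem}

Statement (c) says that $(X_P,L^1_P)$ is $K$-closed in $(X,L^1)$. Condition (a) is qualitative and concerns only scalar nonnegative measures. It can often be checked from the symbol. Put
$$
 \Sigma_v=\{\xi\neq0:P(\xi)v=v=P(-\xi)v\},
$$
and let $\kappa_P$ be the largest dimension of a linear subspace contained in $\Sigma_v\cup\{0\}$ for some unit vector $v$. Equivalently, $\kappa_P$ is the largest codimension of a subspace whose Lebesgue measure is a positive solution. We call such solutions \emph{flat}.

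\begin{theorem}[Flat thresholds]\label{thm:flat}
One always has $s_P(p)\geq\kappa_P/q$. Equality holds in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\ran P(\xi)=\ker\mathcal A(\xi)$ for a homogeneous first-order operator $\mathcal A$;
\item[\rm(ii)] $\ran P(\xi)=\ran\mathcal A(\xi)$ for a homogeneous operator of positive order that is $\C$-elliptic, meaning that $\mathcal A(\zeta)$ is injective for all $\zeta\in\C^N\setminus\{0\}$; here $\kappa_P=1$;
\item[\rm(iii)] $N=2$.
\end{enumerate}
\end{theorem}

By (ii), the sum-space estimate for the gradient, for higher gradients, and for the symmetric gradient holds exactly when $sq>1$. The estimate \eqref{eq:OP} lies on the boundary of this range. It fails because the measure on a hyperplane is not in $H^{-1/2}_{\loc}$, that is, because the Heaviside function is not in $H^{1/2}_{\loc}$. By (i), statement (e) holds for $d$ on $\ell$-forms, $1\leq\ell<N$, exactly when $sq>N-\ell$. For $\bar\partial$ on $(0,\ell)$-forms in complex dimension $n$, $1\leq\ell<n$, it holds exactly when $sq>2(n-\ell)$.

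These examples might suggest that (a) need only be tested on flat solutions. That is false, even for one scalar equation.

\begin{theorem}[Flat solutions do not suffice]\label{thm:nonflat}
Let $N\geq5$ and $1<a<(N-2)/2$. There are unit vectors $e_1,\dots,e_J\in\R^N$ such that the constraint defined by
\begin{equation}
 \mathcal B(Y^1,Y^2)=\Delta^JY^1+\prod_{j=1}^J\bigl(\Delta-2\partial_{e_j}^2\bigr)Y^2
 \label{eq:waves}
\end{equation}
is cancelling and has $\kappa_P=1$, while $s_P(p)\geq a-N/p$ for every $p$.
\end{theorem}

For instance, take $N=7$, $a=2$, $s=1$ and $1<q\leq7/6$. All flat solutions then pass the test in (a). Yet for some $f$ the equation $\mathcal BY=f$ has a bounded solution and a $W^{1,q}$ solution, and has no solution in $L^\infty\cap W^{1,q}$. The positive solution responsible for this is absolutely continuous, with a single point singularity.

We do not obtain an algebraic formula for $s_P(p)$ in general. Also, our negative result is qualitative, whereas \cite{Zhang} gives a rate of failure for \eqref{eq:OP}.

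\subsection{Position among known results}

The selection theorems closest to Theorem~\ref{thm:main} concern the critical line $sq=N$. Van Schaftingen \cite[Section~9]{VS13} extended the $W^{1,N}$ theory to general cocancelling operators. For the divergence and for Hodge systems, fractional results are due to Maz'ya \cite{Mazya}, Bousquet--Mironescu--Russ \cite{BMR}, Bousquet--Russ--Wang--Yung \cite{BRWY} and Ars\'enio \cite{Ars1,Ars2}. Dai, Deng, Shi, Wu and Yang \cite{Dai} treated Hodge systems in all critical Bessel potential spaces on $\R^N$. On the critical line one has $P(X^*)\subset P(L^\infty)$, as we recall in Section~\ref{sec:completion}. So (d) contains the periodic selection theorem for all cancelling constraints and all $1<p,r<\infty$.

For $s=0$, Bourgain \cite{Bourgain92} obtained $K$-closedness in $(L^1,L^p)$ from the Calder\'on--Zygmund decomposition. Curc\u a \cite[Section~3.1]{Curca} asked whether gradients are $K$-closed in $(L^1,H^{-N/2})$; statement (c) gives a positive answer. For exact gradients, the condition $sq>1$ also appears in the weak-$\ell^1$ wavelet estimates of Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}. Proposition~\ref{prop:multiscale} is a relative of those estimates for fields that satisfy a general constraint only approximately.

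The reduction to nonnegative measures with a fixed direction, and the use of their $L^p$ growth across scales, come from the martingale model of Ayoush, Stolyarov and Wojciechowski \cite{ASW}. Stolyarov carried these ideas to $\R^N$, by heat extension and compactness, to prove critical embeddings \cite{StoHLS} and dimension bounds \cite{StoDim}. He used Bellman functions for martingale trace inequalities in \cite{StoTrace}. Lemma~\ref{lem:step} follows his compactness scheme. Lemma~\ref{lem:wolff} is a variant of Wolff's inequality \cite[Section~4.5]{AH}, and Lemma~\ref{lem:insert} uses the capacitary scaling of Cioranescu and Murat \cite{CM}.

\paragraph{Novelty of the argument.}
Sufficiency rests on a Bellman inequality, Lemma~\ref{lem:bellman}, which controls the passages of a field through a critical height. Its constants do not depend on the ratio between successive scales, so it can absorb the error in the compactness argument. Necessity rests on a cascade, Proposition~\ref{prop:freeze}, which turns any positive solution violating (a) into a counterexample. It needs no information on the geometry of that solution, and it works at the threshold itself.

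Section~\ref{sec:mechanism} describes both mechanisms informally. Section~\ref{sec:positive} studies positive solutions. Sections~\ref{sec:upper} and~\ref{sec:decomposition} prove sufficiency, Section~\ref{sec:lower} proves necessity, and Section~\ref{sec:completion} assembles Theorem~\ref{thm:main}. Theorems~\ref{thm:flat} and~\ref{thm:nonflat} are proved in Section~\ref{sec:thresholds}.

\section{The mechanism behind the criterion}\label{sec:mechanism}

Nothing in this section is used in the proofs, apart from the notation
$$
 \beta=sq,\qquad\text{so that}\qquad \beta(p-1)=sp,\quad \beta-s=\beta/p.
$$

\subsection{Heavy and light scales}

A bump of height $H$ and width $t$ has $L^1$ norm about $Ht^N$, and scale $t$ contributes about $H^pt^{N+sp}$ to the $p$th power of its $X$ norm. The two costs agree when $H=t^{-\beta}$. It is natural to put the \emph{heavy} part of a field, where its averages at scale $t$ exceed $t^{-\beta}$, into $L^1$, and the \emph{light} part into $X$. Each switch between the two regimes breaks the constraint, and the repair costs about as much as the mass present. So we must show that a typical unit of mass switches only boundedly often.

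At a given scale there are three possibilities. The field may have substantial cancellation, which is paid for by its $L^1$ norm. It may violate the constraint substantially, which is paid for by the $X$ norm of the error. Otherwise it is close to a positive solution. Condition (a) then forces it to become lighter at the next scale, so it cannot return to the critical height for free.

\subsection{Hiding mass from Sobolev test functions}

If (a) fails, many small copies of an irregular positive solution can replace any smooth density. The new density violates the constraint hardly more than the old one, but it lives on a set whose cutoff function has tiny $X^*$ norm. An oscillation carried by the old density can therefore be detected by a test field that costs almost nothing in $X^*$.

We alternate this operation with oscillations that the constraint forbids, as in a Riesz product. The mass stays equal to one, and each round adds a fixed amount to the pairing with the test field. Modulo the kernel of $P$, the test fields of different rounds have essentially disjoint supports, so their sum stays bounded. This contradicts (e).

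\section{Normalizations and positive solutions}\label{sec:positive}

\subsection{Kernels and norms}

We identify functions on $\T^N$ with periodic functions, and all convolutions are over $\R^N$. For a kernel $\phi$ put $\phi_t=t^{-N}\phi(\cdot/t)$. The ball of radius $R$ about the origin is $B_R$. Let $G(x)=e^{-\pi|x|^2}$. Fix an even Schwartz function $\eta\geq0$ with integral one and spectrum in $B_{1/4}$.

Fix a radial Schwartz function $\psi$ such that $\widehat\psi$ is positive for $1/2<|\xi|<2$ and zero elsewhere. Set
$$
 \G u=\Bigl(\int_0^\infty|t^{s}\psi_t*u|^r\frac{\dd t}t\Bigr)^{1/r},\qquad
 \G^*u=\Bigl(\int_0^\infty|t^{-s}\psi_t*u|^{r'}\frac{\dd t}t\Bigr)^{1/r'}.
$$
We norm the periodic spaces, and their scalar versions, by
$$
 \norm[X]{u}^p=|\widehat u(0)|^p+\norm[p]{\G u}^p,\qquad
 \norm[X^*]{u}^q=|\widehat u(0)|^q+\norm[q]{\G^*u}^q.
$$

We use the following standard facts \cite{Triebel,ST}. The two spaces are dual, up to equivalent norms. Mollifications converge in both, and $P$ and multiplication by a smooth function are bounded on both. The embedding $L^\infty\subset X$ is compact. If $\widehat\phi\in C_c^\infty(\R^N\setminus\{0\})$, then
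\begin{equation}
 \Bigl\lVert\sup_{t>0}t^s|\phi_t*u|\Bigr\rVert_p\leq C_\phi\norm[X]{u}.
 \label{eq:maximal}
\end{equation}
If $t_k$ is a geometric sequence and $u_k$ has spectrum where $|\xi|\simeq t_k^{-1}$, then
\begin{equation}
 \Bigl\lVert\sum_ku_k\Bigr\rVert_X\lesssim\Bigl\lVert\sum_kt_k^s|u_k|\Bigr\rVert_p.
 \label{eq:synthesis}
\end{equation}

Let $w(x)=(1+|x|)^{-M}$, where $M>4N$. Uniformly for $0<t\leq1$,
\begin{equation}
 w*w_t\simeq w*G_t\simeq w,\qquad
 w_t(x-y)\lesssim w(y)\quad(|x|\leq2,\ |y|\geq4).
 \label{eq:weight}
\end{equation}
If $\sigma\geq0$ and $u=w_t*\sigma$, then we have the Harnack inequality
\begin{equation}
 u(x)\leq(1+|x-y|/t)^Mu(y).
 \label{eq:harnack}
\end{equation}
The Bessel kernel $\mathcal J_s$ of order $s$ satisfies
\begin{equation}
 \mathcal J_s\lesssim\sum_{j\geq0}2^{-js}w_{2^{-j}},
 \quad\text{and the reverse inequality holds on bounded sets.}
 \label{eq:bessel}
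\end{equation}

\subsection{Self-improvement of regularity}

Let $\mathcal P_v$ be the set of positive solutions with direction $v$ and $\int w\dd\sigma\leq1$. For $0<t\leq1$ and $j\geq0$ put
$$
 \Gamma_v(t)=\sup_{\sigma\in\mathcal P_v}\norm[L^p(B_1)]{w_t*\sigma},\qquad
 n_j(\sigma)=2^{-js}\norm[L^p(B_2)]{w_{2^{-j}}*\sigma}.
$$
Clearly $\Gamma_v(t)\lesssim t^{-N}$. Write $\bar p=\max\{p,r\}$.

\begin{lemma}[Uniform power gain]\label{lem:improve}
For fixed $M>4N$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] Every $\sigma\in\bigcup_v\mathcal P_v$ lies in $H^{-s,p}_{\loc}$.
\item[\rm(ii)] For every such $\sigma$, the sequence $(n_j(\sigma))$ lies in $\ell^{\bar p}$.
\item[\rm(iii)] There are $C,\varepsilon>0$ such that $\Gamma_v(t)\leq Ct^{\varepsilon-s}$ for all unit $v$ and $0<t\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:bessel} and the tail bound in \eqref{eq:weight}, (i) gives $\sum_j2^{-js}w_{2^{-j}}*\sigma\in L^p(B_2)$. Hence $(n_j)\in\ell^p$, which proves (ii). Likewise (iii) implies (i), by \eqref{eq:bessel} and translation invariance.

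Assume (ii). Positive solutions are preserved by translations and dilations. So for $0<t,\tau\leq1$,
$$
 \norm[L^p(x+B_\tau)]{w_{t\tau}*\sigma}\leq\tau^{N/p}\,\Gamma_v(t)\,(w_\tau*\sigma)(x).
$$
Integrating the $p$th power over $x\in B_2$ gives
\begin{equation}
 \norm[L^p(B_1)]{w_{t\tau}*\sigma}\lesssim\Gamma_v(t)\norm[L^p(B_2)]{w_\tau*\sigma}.
 \label{eq:two-scale}
\end{equation}
Cover $B_2$ by unit balls and use \eqref{eq:harnack}. This yields
\begin{equation}
 \Gamma_v(t\tau)\leq C_0\Gamma_v(t)\Gamma_v(\tau),
 \label{eq:submult}
\end{equation}
with $C_0$ independent of $v$.

Fix $v$. The $\ell^{\bar p}$ norms in (ii) are bounded on $\mathcal P_v$. Otherwise we could choose $\sigma_i\in\mathcal P_v$ with norm at least $4^i$, and $\sum_{i\geq1}2^{-i}\sigma_i$ would violate (ii). In particular $\Gamma_v(2^{-j})\leq C_v2^{js}$. Now \eqref{eq:two-scale} gives, for $\sigma\in\mathcal P_v$,
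$$
 2^{-Js}\norm[L^p(B_1)]{w_{2^{-J}}*\sigma}\leq C_v\min_{j\leq J}n_j(\sigma)\leq C_v'J^{-1/\bar p}.
$$
Thus $t^s\Gamma_v(t)\to0$ along dyadic $t\to0$.

Suppose $v_i\to v$ and $\sigma_i\in\mathcal P_{v_i}$. A subsequence converges vaguely, and also against Schwartz functions, to an element of $\mathcal P_v$. By the tail bound in \eqref{eq:weight},
$$
 \limsup_i\Gamma_{v_i}(t)\leq\Gamma_v(t)+C,
$$
with $C$ independent of $t$. So there is $t_v<1$ such that $C_0\Gamma_{v'}(t_v)\leq\frac12t_v^{-s}$ for all $v'$ near $v$. Iterating \eqref{eq:submult} proves (iii) in that neighbourhood. The unit sphere of $E$ is compact, so (iii) follows.
\end{proof}

\subsection{Transversal subspaces}

The next argument is familiar from dimension estimates for constrained measures; compare \cite{ADHR,StoDim}.

\begin{lemma}\label{lem:transversal}
Suppose that a linear subspace $L$ of codimension $k$ does not meet $\Sigma_v$. Then every positive solution with direction $v$ lies in $H^{-s,p}_{\loc}$ when $sq>k$. In particular, {\rm(a)} holds whenever $sq>N-1$.
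\end{lemma}

\begin{proof}
Since $\sigma$ is real, its spectrum is symmetric. By \eqref{eq:positive} it lies in the closed cone $\Sigma_v\cup\{0\}$. For $0\leq\chi\in C_c^\infty$, the function $\widehat{\chi\sigma}$ therefore decays rapidly along $L$. So the orthogonal projection of $\chi\sigma$ to $L$ has bounded density, and $\chi\sigma$ gives mass $O(t^{N-k})$ to balls of radius $t$. Interpolating between $L^1$ and $L^\infty$ gives $\norm[p]{w_t*(\chi\sigma)}\lesssim t^{-k/q}$, and \eqref{eq:bessel} applies.

By cancellation, for each $v$ there is $\xi_0$ with $Q(\xi_0)v\neq0$. We may then take $L=\R\xi_0$, which proves the last assertion.
\end{proof}

\section{The multiscale upper bound}\label{sec:upper}

In this section and the next we assume Lemma~\ref{lem:improve}(iii). Let $\mu\in C^\infty(\T^N;E)$, let $A\geq2$, and put $t_k=A^{-k}$ for $k\geq0$. In this section a constant depends on $A$ only if it is written $C_A$. Define
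$$
 \mu_k=G_{t_k}*\mu,\qquad \rho_k=G_{(t_k^2-t_{k+1}^2)^{1/2}},\qquad W_k=w_{t_k},
$$
so that $\mu_k=\rho_k*\mu_{k+1}$. The cancellation at scale $t_k$ is measured by
\begin{equation}
 b_k=\rho_k*\rho_{k+1}*|\mu_{k+2}|-|\mu_k|\geq0,
 \qquad \sum_k\int_{\T^N}b_k\leq2\norm[1]{\mu}.
 \label{eq:budget}
\end{equation}
The last inequality holds because the sum telescopes. We use three normalized heights:
$$
 \theta_k=t_k^\beta|\mu_k|,\qquad
 \Theta_k=t_k^\beta W_k*|\mu_{k+2}|,\qquad
 R_k=A^{-s}t_k^\beta\bigl(\rho_k*|\mu_{k+1}|^p\bigr)^{1/p}.
$$
By \eqref{eq:weight},
\begin{equation}
 \Theta_k\simeq W_k*(\theta_k+t_k^\beta b_k).
 \label{eq:Theta}
\end{equation}

Let $D(u)=\min\{u^p,u^{1/2}\}$ for $u\geq0$. This function is increasing and doubling. It satisfies $D(u)\leq u$, and $D(\gamma u)\leq\gamma^{1/2}D(u)$ for $0\leq\gamma\leq1$. Put
$$
 \mathcal S=\sum_kt_k^{-\beta}\int_{\T^N}D(\Theta_k),\qquad
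 z_k=t_k^{-\beta/p}\min\{\Theta_k,1\},\qquad Z=\sum_kz_k.
$$
Both $\mathcal S$ and $\norm[\infty]{Z}$ are finite, because $\Theta_k\lesssim t_k^\beta\norm[\infty]{\mu}$.

\begin{proposition}[Multiscale estimate]\label{prop:multiscale}
There is $A$, independent of $\mu$, for which
$$
 \mathcal S+\norm[p]{Z}^p\leq C_A\bigl(\norm[1]{\mu}+\norm[X]{Q\mu}^p\bigr).
$$
\end{proposition}

The proof uses three lemmas. Only the second involves the constraint.

\subsection{A Bellman inequality}

\begin{lemma}\label{lem:bellman}
With $C$ independent of $A$,
$$
 \mathcal S\leq C\norm[1]{\mu}+C\sum_kt_k^{-\beta}\int_{\T^N}D(R_k).
$$
\end{lemma}

\begin{proof}
Let $\alpha=1/(2p-2)$, $\varphi(z)=1-(1+z)^{-\alpha}$ and $\Phi(\theta)=\theta\varphi(\theta^{p-1})$. We claim that for $\theta,R\geq0$,
\begin{equation}
 \theta\varphi(R^p/\theta)\leq\Phi(\theta)-cD(\theta)+CD(R),
 \label{eq:scalar}
\end{equation}
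where the left side is zero if $\theta=0$. If $R^p\leq\theta^p/2$, then
$$
 \Phi(\theta)-\theta\varphi(R^p/\theta)
 \geq\theta\bigl[(1+\theta^{p-1}/2)^{-\alpha}-(1+\theta^{p-1})^{-\alpha}\bigr]\geq cD(\theta).
$$
Otherwise $\theta\leq2R$. Then $D(\theta)\lesssim D(R)$, and
$$
 \theta\varphi(R^p/\theta)-\Phi(\theta)
 \leq\min\{\alpha R^p,\theta^{1/2}\}\lesssim D(R).
$$
This proves \eqref{eq:scalar}.

Put $\theta_k'=A^\beta\rho_k*\theta_{k+1}$. Then $\theta_k\leq\theta_k'\leq\theta_k+t_k^\beta b_k$, and $A^\beta\rho_k*\theta_{k+1}^p=R_k^p$. Apply Jensen's inequality to the concave function $\varphi$ and the probability density proportional to $\rho_k(x-\cdot)\theta_{k+1}$. This gives
$$
 A^\beta\rho_k*\Phi(\theta_{k+1})\leq\theta_k'\varphi(R_k^p/\theta_k')
 \leq\theta_k\varphi(R_k^p/\theta_k)+t_k^\beta b_k.
$$
The second inequality holds because $u\mapsto u\varphi(R^p/u)$ has derivative at most one. Let $\mathcal I_k=t_k^{-\beta}\int\Phi(\theta_k)$, so that $0\leq\mathcal I_k\leq\norm[1]{\mu}$. Integrating and using \eqref{eq:scalar}, we obtain
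$$
 \mathcal I_{k+1}\leq\mathcal I_k+\int b_k-ct_k^{-\beta}\int D(\theta_k)+Ct_k^{-\beta}\int D(R_k).
$$
Summation proves the lemma with $\theta_k$ in place of $\Theta_k$.

By \eqref{eq:budget} and \eqref{eq:Theta}, it remains to show that $\int D(W_k*u)\lesssim\int D(u)$ for $u=\theta_k+t_k^\beta b_k$. Rescale so that $t_k=1$. Then $u$ is the convolution of a nonnegative function with a Gaussian of width comparable to one. Cauchy--Schwarz gives $u(y)^2\lesssim u(y+z)u(y-z)$ for $|z|\leq1$. Hence $D(u(y))\lesssim\int_{y+B_1}D(u)$. Since $w^{1/2}$ is integrable,
$$
 D(w*u(x))\lesssim\sup_yD\bigl(w(x-y)^{1/2}u(y)\bigr)
 \leq\sup_yw(x-y)^{1/4}D(u(y))\lesssim\bigl(w^{1/4}*D(u)\bigr)(x).
$$
Finally $w^{1/4}$ is integrable, because $M>4N$.
\end{proof}

\subsection{Comparison with a positive solution}

\begin{lemma}[One-step estimate]\label{lem:step}
Let $0<\gamma<1$. If $A$ is large enough in terms of $\gamma$, there is a function $\mathcal E\geq0$ with $\norm[p]{\mathcal E}\leq C_A\norm[X]{Q\mu}$ such that for all $k$,
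$$
 R_k\leq\gamma\Theta_k+C_At_k^\beta b_k+C_A\min\{\Theta_k,t_k^{\beta/p}\mathcal E\}.
$$
Here $C_A$ may also depend on $\gamma$.
\end{lemma}

\begin{proof}
For an $E$-valued measure $f$ on $\R^N$ with $\int w\dd|f|<\infty$, set $\rho=\rho_0*\rho_1$ and
$$
 R(f)=A^{-s}\Bigl(\int\rho_0\,|\rho_1*f|^p\Bigr)^{1/p},\qquad
 b(f)=\int\rho\dd|f|-\Bigl|\int\rho\dd f\Bigr|.
$$
We have
\begin{equation}
 |\rho_1*f(y)|\leq C_A(1+|y|)^M\int w\dd|f|,
 \qquad\text{hence}\qquad R(f)\leq C_A\int w\dd|f|.
 \label{eq:crude}
\end{equation}
If $\sigma\in\mathcal P_v$, then $\rho_1\lesssim w_{1/A}$, a covering by unit balls, and the decay of $\rho_0$ give
$$
 R(v\sigma)\leq CA^{-s}\Gamma_v(1/A)\leq CA^{-\varepsilon}.
$$
Fix $A$ so large that this is less than $\gamma$.

Choose $E$-valued $\phi_j$, with $\widehat\phi_j\in C_c^\infty(\R^N\setminus\{0\})$, such that the $Q\phi_j$ are dense in the Schwartz topology among all such $Q\phi$. We claim that for some $J$ and all $f$,
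\begin{equation}
 R(f)\leq\gamma\int w\dd|f|+J\Bigl(b(f)+\sum_{j\leq J}|\ip f{Q\phi_j}|\Bigr).
 \label{eq:compact}
\end{equation}
Otherwise there are counterexamples $f_J$ with $\int w\dd|f_J|=1$. By \eqref{eq:crude}, $b(f_J)\to0$ and $\ip{f_J}{Q\phi_j}\to0$ for each $j$. A subsequence converges vaguely, and against Schwartz functions, to a measure $f$ with $\int w\dd|f|\leq1$.

Lower semicontinuity gives $b(f)=0$. Since $\rho>0$, equality in the triangle inequality forces $f=v\sigma$ with $|v|=1$ and $\sigma\geq0$. The vanishing of all $\ip f{Q\phi_j}$ says that $\sigma\in\mathcal P_v$. Thus $R(f)<\gamma$. But \eqref{eq:crude} and dominated convergence give $R(f)=\lim R(f_J)\geq\gamma$. This contradiction proves \eqref{eq:compact}.

Apply \eqref{eq:compact} to $f(y)=t_k^\beta\mu_{k+2}(x+t_ky)$. Then $R(f)$, $\int w|f|$ and $b(f)$ are the values at $x$ of $R_k$, $\Theta_k$ and $t_k^\beta b_k$. Each pairing equals $t_k^\beta(\widetilde\phi_j)_{t_k}*Q\mu(x)$, where $\widetilde\phi_j$ is independent of $k$ and is admissible in \eqref{eq:maximal}. Take
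$$
 \mathcal E=\sum_{j\leq J}\sup_kt_k^s|(\widetilde\phi_j)_{t_k}*Q\mu|,
$$
and combine the resulting inequality with the bound $R_k\leq C_A\Theta_k$ from \eqref{eq:crude}.
\end{proof}

\subsection{Summation over scales}

If $0\leq x_k\leq1$ and $0<\vartheta<1$, then
\begin{equation}
 \sum_kt_k^{-\vartheta\beta}x_k\leq C_\vartheta\Bigl(\sum_kt_k^{-\beta}x_k\Bigr)^\vartheta.
 \label{eq:geometric}
\end{equation}
Indeed, if $T$ denotes the sum on the right, then $x_k\leq\min\{1,t_k^\beta T\}$, and it remains to sum two geometric series.

\begin{lemma}[A Wolff-type inequality]\label{lem:wolff}
For all large $A$, one has $\norm[p]{Z}^p\leq C_A(\mathcal S+\norm[1]{\mu})$.
\end{lemma}

\begin{proof}
By \eqref{eq:Theta}, \eqref{eq:weight} and $|\mu_{k+1}|\leq\rho_{k+1}*|\mu_{k+2}|$,
$$
 W_k*\Theta_{k+1}\leq CA^{-\beta}\bigl(\Theta_k+t_k^\beta W_k*b_{k+1}\bigr).
$$
Also $z_{k+1}\leq t_{k+1}^{-\beta/p}$. Consequently
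\begin{equation}
 W_k*z_{k+1}\leq CA^{-s}z_k+C_Ay_k,\qquad
 y_k=t_k^{-\beta/p}\min\bigl\{1,\mathbf 1_{\{\Theta_k>1\}}+t_k^\beta W_k*b_{k+1}\bigr\}.
 \label{eq:z-step}
\end{equation}
Put $z^*=\sup_kz_k$. Then $\norm[p]{z^*}^p\leq\sum_k\norm[p]{z_k}^p\leq\mathcal S$. By \eqref{eq:geometric} with $\vartheta=1/p$, and by \eqref{eq:budget}, we have $\norm[p]{\sum_ky_k}^p\lesssim\mathcal S+\norm[1]{\mu}$.

Let $h\geq0$ with $\norm[q]{h}=1$. Put $h_k=\max_{j\leq k}W_j*h$ and $h^*=\sup_kh_k$. The maximal theorem gives $\norm[q]{h^*}\lesssim1$. By \eqref{eq:harnack}, $z_k\lesssim W_k*z_k$ and $h_k\lesssim W_k*h_k$. So $\int z_kh\lesssim I_k:=\int z_kh_k$, and \eqref{eq:z-step} gives
$$
 I_{k+1}=\int z_{k+1}h_k+\int z_{k+1}(h_{k+1}-h_k)
 \leq CA^{-s}I_k+C_A\int y_kh^*+\int z^*(h_{k+1}-h_k).
$$
Take $A$ so large that $CA^{-s}\leq1/2$, and sum over $k$. The last terms telescope, and $I_0\leq\int z^*h^*$. Hence
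$$
 \int Zh\leq C_A\int\Bigl(z^*+\sum_ky_k\Bigr)h^*.
$$
H\"older's inequality and duality finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multiscale}]
Insert Lemma~\ref{lem:step} into Lemma~\ref{lem:bellman}. The properties of $D$ and \eqref{eq:budget} give
$$
 \mathcal S\leq C\gamma^{1/2}\mathcal S+C_A\norm[1]{\mu}
 +C_A\int\sum_kt_k^{-\beta}D\bigl(\min\{\Theta_k,t_k^{\beta/p}\mathcal E\}\bigr).
$$
Here $C$ depends on neither $A$ nor $\gamma$. Choose $\gamma$ with $C\gamma^{1/2}\leq1/2$. Then choose $A$ large enough for Lemmas~\ref{lem:step} and~\ref{lem:wolff}.

Consider the last sum at a fixed point. The terms with $t_k^{\beta/p}\mathcal E>1$ are at most $t_k^{-\beta}(t_k^{\beta/p}\mathcal E)^{1/2}$. These bounds increase geometrically in $k$, and their sum is $O(\mathcal E^p)$. Each remaining term equals $\min\{z_k,\mathcal E\}^p$, which is at most $\mathcal E^{p-1}z_k$. Therefore
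$$
 \mathcal S\leq C_A\bigl(\norm[1]{\mu}+\norm[p]{\mathcal E}^p+\norm[p]{\mathcal E}^{p-1}\norm[p]{Z}\bigr).
$$
Lemma~\ref{lem:wolff} and Young's inequality complete the proof.
\end{proof}

\section{The constrained decomposition}\label{sec:decomposition}

Fix $A$ as in Proposition~\ref{prop:multiscale}. Constants may now depend on it.

\begin{proposition}[Correction to the constraint]\label{prop:correct}
If $\mu\in L^1$ and $Q\mu\in X$, then there is $\nu\in L^1_P$ with
$$
 \norm[1]{\nu}\leq C\norm[1]{\mu},\qquad \norm[X]{P\mu-\nu}\leq C\norm[X]{Q\mu}.
$$
\end{proposition}

\begin{proof}
If $Q\mu=0$, take $\nu=\mu$. Otherwise, differences of mollifications express $\mu$ as a series of smooth fields $\mu^{(j)}$ with $\sum\norm[1]{\mu^{(j)}}\lesssim\norm[1]{\mu}$ and $\sum\norm[X]{Q\mu^{(j)}}\lesssim\norm[X]{Q\mu}$. So we may assume that $\mu$ is smooth. After multiplication by a constant we may also assume that $\norm[1]{\mu}=\norm[X]{Q\mu}^p$. Call this number $\Lambda$. Proposition~\ref{prop:multiscale} gives $\mathcal S+\norm[p]{Z}^p\lesssim\Lambda$, and our goal is
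$$
 \norm[1]{\nu}+\norm[X]{P\mu-\nu}^p\lesssim\Lambda.
$$

Let $S_k$ have symbol $\varsigma(t_k\xi)$, where $\varsigma\in C_c^\infty(B_1)$ equals one on $B_{1/2}$. Put $\Delta_k=S_{k+1}-S_k$, and note that $S_0\mu=\widehat\mu(0)$. Dividing the symbols by $\widehat G(t_{k+2}\xi)$ gives the first bound in
\begin{equation}
 |S_k\mu|+|S_{k+1}\mu|\lesssim t_k^{-\beta}\Theta_k,\qquad \Theta_k\lesssim\Theta_{k+1}.
 \label{eq:LP}
\end{equation}
The second follows from \eqref{eq:weight}. Define cutoffs to the heavy region, and the field $\nu$, by
$$
 \chi_k=\eta_{t_k}*\frac{\Theta_k^p}{1+\Theta_k^p},\qquad
 \nu_0=\sum_{k\geq0}\chi_k\Delta_k\mu,\qquad \nu=P\nu_0.
$$
The series converges in $C^\infty$. Its $k$th term has spectrum in the annulus $1/4\leq t_k|\xi|\leq2A$. By \eqref{eq:harnack},
\begin{equation}
\begin{aligned}
 \chi_k(x)&\lesssim(1+|x-y|/t_k)^{Mp}\min\{1,\Theta_k(y)^p\},\\
 1-\chi_k(x)&\lesssim(1+|x-y|/t_k)^{Mp}\min\{1,\Theta_k(y)^{-p}\}.
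\end{aligned}
 \label{eq:cutoff}
\end{equation}

\emph{The light part.} By \eqref{eq:LP} and \eqref{eq:cutoff}, $t_k^s|(1-\chi_k)\Delta_k\mu|\lesssim z_k$. So \eqref{eq:synthesis} gives
$$
 \norm[X]{P\mu-\nu}\lesssim\Bigl\lVert\sum_k(1-\chi_k)\Delta_k\mu\Bigr\rVert_X\lesssim\norm[p]{Z}\lesssim\Lambda^{1/p}.
$$

\emph{The mass of the heavy part.} Since $\chi_k\to0$ uniformly, summation by parts gives
$$
 \nu_0=-\chi_0S_0\mu+\sum_k(\chi_k-\chi_{k+1})S_{k+1}\mu.
$$
We have $\Theta_k|\chi_k-\chi_{k+1}|\lesssim D(\Theta_k)+D(\Theta_{k+1})$. Where $\Theta_k\leq1$, this follows from the first line of \eqref{eq:cutoff}. Where $\Theta_k>1$, the second line and \eqref{eq:LP} bound the left side by a constant. Hence $\norm[1]{\nu_0}\lesssim\norm[1]{\mu}+\mathcal S\lesssim\Lambda$.

\emph{The cost of projecting.} On the annulus above, $Q$ acts by convolution with $K_{t_k}$ for a fixed matrix-valued Schwartz function $K$. Thus
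$$
 Q(\chi_k\Delta_k\mu)(x)=\chi_k(x)\Delta_kQ\mu(x)
 +\int K_{t_k}(x-y)\bigl(\chi_k(y)-\chi_k(x)\bigr)\Delta_k\mu(y)\dd y.
$$
By \eqref{eq:LP} and both lines of \eqref{eq:cutoff}, the integral term has $L^1$ norm at most
$$
 Ct_k^{-\beta}\int\Theta_k\min\{\Theta_k^p,\Theta_k^{-p}\}\leq Ct_k^{-\beta}\int D(\Theta_k).
$$
For the other term use \eqref{eq:maximal}, then \eqref{eq:geometric} with $\vartheta=1/q$, and then $\chi_k\lesssim D(\Theta_k)$:
$$
 \sum_k\int\chi_k|\Delta_kQ\mu|
 \lesssim\norm[X]{Q\mu}\Bigl\lVert\sum_kt_k^{-s}\chi_k\Bigr\rVert_q
 \lesssim\Lambda^{1/p}\mathcal S^{1/q}\lesssim\Lambda.
$$
So $\norm[1]{Q\nu_0}\lesssim\Lambda$, and $\nu=\nu_0-Q\nu_0$ has the required mass.
\end{proof}

\section{The cascade lower bound}\label{sec:lower}

In this section we assume that (a) fails. Lemma~\ref{lem:transversal} gives $\beta\leq N-1$. Choose $M>4N$ so large that $w$ is integrable against a positive solution violating (a). By Lemma~\ref{lem:improve}, there are a unit vector $v$ and $\sigma\in\mathcal P_v$ with $(n_j(\sigma))\notin\ell^{\bar p}$. We fix them.

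\subsection{A building block}

\begin{lemma}\label{lem:block}
For every $\varepsilon>0$ there are $g,h\in C_c^\infty(B_1)$, with $g\geq0$, $\int g=1$ and $0\leq h\leq1$, such that the numbers
$$
 U=\norm[L^p(\R^N)]{\G Q(vg)},\qquad V=\norm[L^q(\R^N)]{\G^*h},\qquad \delta=\int gh
$$
satisfy $\delta>0$ and $UV\leq\varepsilon\delta$.
\end{lemma}

\begin{proof}
All norms in this proof are on $\R^N$. Let $\sigma_\tau$ be the convolution of $\sigma$ with a nonnegative compactly supported mollifier of width $\tau\leq1$. Put $\widetilde w=(1+|x|^2)^{-M/2}$ and $g=\widetilde w\sigma_\tau$. Then $g$ is smooth and bounded, and $\norm[1]{g}\lesssim1$ uniformly in $\tau$. The quantity
$$
 \mathcal N=\Bigl(\sum_{j\geq0}\bigl(2^{-js}\norm[p]{w_{2^{-j}}*g}\bigr)^{\bar p}\Bigr)^{1/\bar p}
$$
is finite. By Fatou's lemma and the tail bound in \eqref{eq:weight}, it tends to infinity as $\tau\to0$.

Let $K$ be the Schwartz kernel with symbol $\widehat\psi Q$. By \eqref{eq:positive}, $K_t*(v\sigma_\tau)=0$. Hence
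$$
 K_t*(vg)(x)=\int K_t(x-y)v\,\bigl(\widetilde w(y)-\widetilde w(x)\bigr)\sigma_\tau(y)\dd y.
$$
Now $|\widetilde w(y)-\widetilde w(x)|\lesssim|x-y|(1+|x-y|)^M\widetilde w(y)$. Together with $|K|\lesssim w$, this gives
$$
 |K_t*(vg)|\lesssim\min\{t,1\}\,w_t*g.
$$
Sum over the dyadic ranges $t\simeq2^{-j}$, $j\in\Z$. For every $J\geq0$,
$$
 \norm[p]{\G Q(vg)}\lesssim\sum_{j\leq J}2^{j(N/q-s)}\norm[1]{g}+2^{-J}\mathcal N.
$$
The series converges because $\beta<N$. Thus $\norm[p]{\G Q(vg)}=o(\mathcal N)$ as $\tau\to0$.

Since $w\lesssim w*\eta$, we have $\norm[p]{w_t*g}\lesssim\norm[p]{\eta_t*g}$. By duality there are finitely many nonnegative $\phi_j\in C_c^\infty$ such that $\sum_j\norm[q]{\phi_j}^{\bar p'}\leq1$ and
$$
 h=\sum_{j\geq0}2^{-js}\eta_{2^{-j}}*\phi_j
 \quad\text{satisfies}\quad \int gh\gtrsim\mathcal N.
$$
The $j$th term has spectrum in $B_{2^j}$, and $s>0$. So $h$ has bounded norm in the Besov space $B^s_{q,\bar p'}$. This space embeds in $F^s_{q,r'}$, because $\bar p'=\min\{q,r'\}$. Hence $\norm[q]{\G^*h}\lesssim1$, and $UV/\delta\to0$ as $\tau\to0$.

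For fixed $\tau$, multiply $g$ and $h$ by a smooth cutoff of large radius. This changes $U$, $V$ and $\delta$ arbitrarily little, since $h$ is Schwartz and $\norm[p]{\G Q(vu)}\lesssim\norm[1]{u}+\norm[p]{u}$. Finally, $UV/\delta$ is unchanged by positive multiples of $g$ and $h$ and by a simultaneous dilation. This gives the normalizations.
\end{proof}

\subsection{Insertion and iteration}

A \emph{density} is a smooth $f\geq0$ on $\T^N$ with integral one. We write $\rightharpoonup$ for weak convergence of measures.

\begin{lemma}[Insertion of blocks]\label{lem:insert}
Fix $g,h$ as in Lemma~\ref{lem:block}, a density $f$, and $\theta>0$. Along a sequence $d\to0$ there are densities $f_d$ and smooth functions $0\leq h_d\leq1$ such that $f_d\rightharpoonup f$, $f_dh_d\rightharpoonup\delta f$, and
\begin{align}
 \limsup\norm[X]{Q(vf_d)}^p&\leq\norm[X]{Q(vf)}^p+\theta^{p-1}U^p,\label{eq:insert-f}\\
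 \limsup\norm[X^*]{\phi+(1-\phi)h_d}^q&\leq\norm[X^*]{\phi}^q+\theta^{-1}V^q\label{eq:insert-h}
\end{align}
for every smooth $\phi$ with $0\leq\phi\leq1$.
\end{lemma}

\begin{proof}
For $1/d$ an integer, tile $\R^N$ by cubes $C_i$ of side $d$ and centres $x_i$. Put $m_i=\int_{C_i}f$ and define $\ell_i$ by $m_i=\theta\ell_i^{N-\beta}$. Then $\ell_i\lesssim d^{N/(N-\beta)}$, so $\ell_i\leq d/4$ for small $d$. Omitting the terms with $m_i=0$, set
$$
 f_d=\sum_im_i\,g_{\ell_i}(\cdot-x_i),\qquad h_d=\sum_ih\bigl((\cdot-x_i)/\ell_i\bigr).
$$
The integrals of $f_d$ and $f_dh_d$ over $C_i$ are $m_i$ and $\delta m_i$. This proves the weak limits.

We use a simple consequence of the decay of a Schwartz kernel $K$. Suppose that $u_j$ is supported in $x_j+B_{d/4}$ and $\norm[1]{u_j}\leq\lambda d^N$ for all $j$. Then on $C_i$,
\begin{equation}
 \sum_{j\neq i}|K_t*u_j|\lesssim\lambda(t/d)^{s+1}\quad(t\leq d),\qquad
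 \sum_j|K_t*u_j|\lesssim\lambda\quad(t\geq d).
 \label{eq:sparse}
\end{equation}

Apply the first bound to the summands $u_j$ of $vf_d$, with $\widehat K=\widehat\psi Q$ and $\lambda=\norm[\infty]{f}$. For $t\geq d$, the difference $f_d-f$ has mean zero on each cube, so $|K_t*(vf_d-vf)|\lesssim d/t$. This convolution vanishes for $t>2$, by periodicity. Therefore, uniformly on the torus,
$$
 \G Q(vf_d)\leq\G Q(vf)+H_d+o(1),\qquad H_d=\sum_i\mathbf 1_{C_i}\,\G Qu_i.
$$
Scaling, and summing over the cubes of one period, gives
$$
 \norm[p]{H_d}^p\leq\sum_im_i^p\ell_i^{(\beta-N)(p-1)}U^p=\theta^{p-1}U^p.
$$
Let $\Omega$ be the union of the balls $x_i+B_{R\ell_i}$. For fixed $R$, its measure in $\T^N$ tends to zero with $d$, and so does the $L^p(\Omega)$ norm of $\G Q(vf)$. The $L^p$ norm of $H_d$ outside $\Omega$ tends to zero as $R\to\infty$, uniformly in $d$. Integrate separately over $\Omega$ and its complement. Since $f_d$ and $f$ have the same mean, this proves \eqref{eq:insert-f}.

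For \eqref{eq:insert-h}, let $u_j$ be the summands of $(1-\phi)h_d$. Since $\ell_j^N\lesssim d^{N+\beta}$, we may use \eqref{eq:sparse} with $K=\psi$ and $\lambda\lesssim d^\beta$. On $C_i$ we obtain
$$
 \G^*\bigl((1-\phi)h_d\bigr)\leq\G^*u_i+O(d^{\beta-s}),
$$
and $\beta>s$. The functions $u_i(x_i+\ell_i\,\cdot)-(1-\phi(x_i))h$ tend to zero in $C_c^\infty(B_1)$, uniformly in $i$. Also $\sum_i\ell_i^{N-\beta}=1/\theta$ over one period. So, up to an error tending to zero in $L^q$, the function $\sum_i\mathbf 1_{C_i}\G^*u_i$ is at most
$$
 \sum_i\mathbf 1_{C_i}\,\ell_i^{-s}(\G^*h)\bigl((\cdot-x_i)/\ell_i\bigr).
$$
The $q$th power of the norm of this function is at most $V^q/\theta$. It concentrates on $\Omega$ as before, and the mean of $(1-\phi)h_d$ tends to zero. This proves \eqref{eq:insert-h}.
\end{proof}

\begin{proposition}[Concentration at negligible cost]\label{prop:freeze}
For every density $f$ there are densities $f_i\rightharpoonup f$ and smooth functions $0\leq\phi_i\leq1$ such that
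$$
 \limsup\norm[X]{Q(vf_i)}\leq\norm[X]{Q(vf)},\qquad
 \norm[X^*]{\phi_i}\to0,\qquad \int f_i(1-\phi_i)\to0.
$$
\end{proposition}

\begin{proof}
For $i\geq1$ take a block with $\varepsilon=i^{-2}$, and put $L=\lceil i/\delta\rceil$. Then $LUV\leq2/i$. For every $\theta>0$,
$$
 (L\theta^{p-1}U^p)^{1/p}\,(L\theta^{-1}V^q)^{1/q}=LUV.
$$
Choose $\theta$ so that the second factor is $i^{-1/2}$. The first is then at most $2i^{-1/2}$.

Start from the pair $(f,0)$. Apply Lemma~\ref{lem:insert} $L$ times, each time replacing the current pair $(f,\phi)$ by $(f_d,\phi+(1-\phi)h_d)$. In the limit $d\to0$, one step multiplies $\int f(1-\phi)$ by $1-\delta$. Choose the successive values of $d$ small enough. The final density $f_i$ is then within $1/i$ of $f$ in a fixed metric for weak convergence, and the final pair satisfies
\begin{gather*}
 \norm[X]{Q(vf_i)}^p\leq\norm[X]{Q(vf)}^p+2^pi^{-p/2}+1/i,\qquad
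 \norm[X^*]{\phi_i}^q\leq i^{-q/2}+1/i,\\
 \int f_i(1-\phi_i)\leq(1-\delta)^L+1/i\leq e^{-i}+1/i.
\end{gather*}
Now let $i\to\infty$.
\end{proof}

\subsection{The obstruction to a common solution}

\begin{proposition}\label{prop:obstruction}
There are $c,C>0$ with the following property. For every integer $K\geq1$ there are smooth $Y_0,Y_1$ with $PY_0=PY_1$, $\norm[\infty]{Y_0}\leq2$ and $\norm[X^*]{Y_1}\leq1$, such that
$$
 \norm[\infty]{Y}+\norm[X^*]{Y}\geq cK-C
 \qquad\text{whenever }PY=PY_0.
$$
\end{proposition}

\begin{proof}
By cancellation and the density of rational directions, there is $\xi_0\in\Z^N\setminus\{0\}$ with $c_0=|Q(\xi_0)v|>0$. Put $u=Q(\xi_0)v/c_0$. We construct densities $f_k$ and smooth functions $0\leq\phi_k\leq1$ for $1\leq k\leq K$. Write $\zeta_k=\phi_1\cdots\phi_k$, and start with $f_0=\zeta_0=1$.

At step $k$, for a large integer $\lambda$, put
$$
 \omega_k=\zeta_{k-1}e^{2\pi i\lambda\xi_0\cdot x}u.
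$$
Let $\widetilde f_k$ be the density proportional to $f_{k-1}(1+\cos(2\pi\lambda\xi_0\cdot x))$. As $\lambda\to\infty$, we have $\widetilde f_k\to f_{k-1}$ weakly and in $X$, and
$$
 \ip{v\widetilde f_k}{\omega_k}\to\frac{c_0}2\int f_{k-1}\zeta_{k-1},\qquad
 \norm[\infty]{\omega_k-Q\omega_k}\to0.
$$
The last limit holds because $\zeta_{k-1}$ has an absolutely convergent Fourier series and $Q(\lambda\xi_0+\xi)u\to u$ for each $\xi$. Fix $\lambda$ large. Then apply Proposition~\ref{prop:freeze} to $\widetilde f_k$, and let $(f_k,\phi_k)$ be a pair far along the sequence.

For any finite family of smooth functions $\chi$ fixed before this last choice, both $\int f_k\chi$ and $\int f_k\phi_k\chi$ can be made arbitrarily close to $\int\widetilde f_k\chi$. Also $\norm[X^*]{\phi_k\omega_k}$ can be made arbitrarily small. Thus step $k$ changes the earlier pairings arbitrarily little, and it makes $\int f_k\zeta_k$ arbitrarily close to $\int f_{k-1}\zeta_{k-1}$. Since $\norm[X]{Q(vf_0)}=1$, we can arrange that $\mu=vf_K$ satisfies
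\begin{gather*}
 \norm[1]{\mu}=1,\qquad \norm[X]{Q\mu}\leq2,\qquad
 \operatorname{Re}\ip\mu{\phi_k\omega_k}\geq c_0/4\quad(1\leq k\leq K),\\
 \sum_k\norm[X^*]{\phi_k\omega_k}\leq1,\qquad \sum_k\norm[\infty]{\omega_k-Q\omega_k}\leq1.
\end{gather*}

Set $Y_1=\sum_k\phi_k\omega_k$ and $Y_0=Y_1-\sum_kQ\omega_k$. Then $PY_0=PY_1$, and
$$
 |Y_0|\leq1+\sum_k(1-\phi_k)\zeta_{k-1}=1+\sum_k(\zeta_{k-1}-\zeta_k)\leq2.
$$
If $Y\in L^\infty\cap X^*$ and $PY=PY_1$, then $Y_1-Y=Q(Y_1-Y)$. Therefore
$$
 \frac{c_0K}4\leq|\ip\mu{Y_1}|=|\ip\mu Y+\ip{Q\mu}{Y_1-Y}|
 \leq\norm[\infty]{Y}+C\bigl(1+\norm[X^*]{Y}\bigr).
$$
This is the required bound.
\end{proof}

\section{Completion of the proof of the criterion}\label{sec:completion}

\emph{{\rm(a)} implies {\rm(c)}.} Lemma~\ref{lem:improve} supplies the hypothesis of Sections~\ref{sec:upper} and~\ref{sec:decomposition}. If $F=PF=F_0+F_1$, then $QF_1=-QF_0\in X$. Apply Proposition~\ref{prop:correct} to $\mu=F_1$. Take $F_1'=\nu$ and $F_0'=PF_0+(PF_1-\nu)$.

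\emph{{\rm(c)} implies {\rm(e)}.} We may assume that $Y_0,Y_1\neq0$. For smooth $F=PF$ define $T(F)=\ip F{Y_0}=\ip F{Y_1}$. If $F=F_0'+F_1'$ with $F_0'\in X_P$ and $F_1'\in L^1_P$, mollification shows that
$$
 T(F)=\ip{F_0'}{Y_1}+\ip{F_1'}{Y_0}.
$$
Hence (c) gives
$$
 |T(F)|\leq C\inf_{F=F_0+F_1}\bigl(\norm[X^*]{Y_1}\norm[X]{F_0}+\norm[\infty]{Y_0}\norm[1]{F_1}\bigr).
$$
Extend $T$ to $X+L^1$ with the same bound, by the Hahn--Banach theorem. The extension is represented by a field $Y\in X^*\cap L^\infty$ obeying the two estimates in (e). Testing against smooth constrained fields shows that $PY=PY_0$.

The same argument with the unweighted sum norm shows that (b) implies (d). Clearly (c) implies (b), and (e) implies (d).

\emph{{\rm(d)} implies {\rm(a)}.} Give $P(L^\infty)\cap P(X^*)$ the sum of the two quotient norms. It is then a Banach space. Under (d), $P$ maps $L^\infty\cap X^*$ boundedly onto it. The open mapping theorem therefore rules out the conclusion of Proposition~\ref{prop:obstruction}, and (a) must hold.

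\emph{The threshold.} Condition (a) does not involve $r$, persists when $s$ increases, and holds for $sq>N-1$. If it holds at $s$, then Lemma~\ref{lem:improve}(iii) also holds at every slightly smaller $s'>0$. This gives (c) at $s'$, and hence (a) at $s'$. So the admissible values of $s$ form an open half-line. This proves Theorem~\ref{thm:main}.\qed

\medskip
We record what happens on the critical line $\beta=N$. If $\norm[1]{\mu}=1$, then $\Theta_k\lesssim1$, so \eqref{eq:LP} gives $t_k^s|\Delta_k\mu|\lesssim z_k$. Proposition~\ref{prop:multiscale}, \eqref{eq:synthesis} and homogeneity yield
$$
 \norm[X]{\mu}\lesssim\norm[1]{\mu}+\norm[X]{Q\mu}.
$$
In particular $L^1_P\subset X$, which is the known critical embedding; see \cite{StoHLS}. By duality $P(X^*)\subset P(L^\infty)$, and (d) becomes $P(X^*)=P(L^\infty\cap X^*)$.

\section{Flat and non-flat thresholds}\label{sec:thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
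Suppose that a subspace $H$ of dimension $k\geq1$ lies in $\Sigma_v\cup\{0\}$. Lebesgue measure on $H^\perp$ is then a positive solution. It belongs to $H^{-s,p}_{\loc}$ only if $sq>k$. Hence $s_P(p)\geq\kappa_P/q$.

Suppose next that each $\Sigma_v\cup\{0\}$ is a finite union of subspaces. Their dimensions are at most $\kappa_P$, so a generic subspace of codimension $\kappa_P$ misses $\Sigma_v$. Lemma~\ref{lem:transversal} then gives equality. In case (i), $\Sigma_v\cup\{0\}=\{\xi:\mathcal A(\xi)v=0\}$ is a single subspace.

In case (ii) we show that $\Sigma_v$ consists of finitely many punctured lines; compare \cite{AR}. Let $k$ be the order of $\mathcal A$. By $\C$-ellipticity, the condition $v\in\ran\mathcal A(\zeta)$ defines an algebraic subset of $\C\mathbb P^{N-1}$. The unique solution $u(\zeta)\neq0$ of $\mathcal A(\zeta)u=v$ is homogeneous of degree $-k$. By Cramer's rule, each $\zeta_j^ku(\zeta)$ is a regular function on this projective set, so it is constant on every irreducible component. These constants determine the ratios of the $\zeta_j^k$. Each component is therefore a point. Since $\mathcal A(-\xi)=\pm\mathcal A(\xi)$, some $\Sigma_v$ is nonempty, and $\kappa_P=1$.

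In case (iii), either some $\Sigma_v$ is nonempty and $\kappa_P=1=N-1$, or all are empty and $\kappa_P=0$. Lemma~\ref{lem:transversal} applies in both situations.
\end{proof}

For $d$ on $\ell$-forms, $\ran P(\xi)$ is the kernel of contraction with $\xi$. The vectors whose contraction annihilates a nonzero $\ell$-form make up a subspace of dimension at most $N-\ell$, with equality for a coordinate form. The same count over $\C$ gives $\kappa_P=2(n-\ell)$ for $\bar\partial$. These are the values quoted in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:nonflat}]
For a unit vector $e$ put $\pi_e(\xi)=|\xi|^2-2(\xi\cdot e)^2$. Let $\omega$ be a nonzero even measure on the cone $\{\pi_e=0\}$, with smooth nonnegative density supported in $1\leq|\xi|\leq2$. The cone has $N-2$ nonzero principal curvatures, so stationary phase \cite[Chapter~VIII]{Stein} gives
$$
 |\widehat\omega(x)|\lesssim(1+|x|)^{-(N-2)/2}.
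$$
Since $0<a<(N-2)/2$, the integral
$$
 \sigma_0(x)=\int_0^\infty\lambda^{a-1}\,\widehat\omega(\lambda x)\dd\lambda
$$
converges absolutely and locally uniformly for $x\neq0$. It defines a real function, continuous away from the origin and homogeneous of degree $-a$. The truncated integrals are dominated by $C|x|^{-a}$, so they converge as tempered distributions. Hence $\widehat\sigma_0$ is supported on the cone. Moreover,
$$
 \int\sigma_0G=\int_0^\infty\lambda^{a-1}\int G(\lambda\xi)\dd\omega(\xi)\dd\lambda>0,
$$
so $\sigma_0$ has positive mean on the unit sphere.

The average of $\sigma_0$ over all rotations is thus a positive constant on the sphere. By uniform continuity, some finite convex combination $\sigma$ of rotations of $\sigma_0$ is strictly positive there. Then $\sigma\simeq|x|^{-a}$, and $\widehat\sigma$ is supported on finitely many cones $\{\pi_{e_j}=0\}$. Add further unit vectors, if needed, so that $e_1,\dots,e_J$ span $\R^N$. Put $\Pi=\prod_j\pi_{e_j}$. Each truncated integral is annihilated by the corresponding wave operator, so $\Pi\widehat\sigma=0$.

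The operator \eqref{eq:waves} has rank one, and $\ran P(\xi)$ is spanned by $(|\xi|^{2J},\Pi(\xi))$. For $v=(1,0)$, the vector $Q(\xi)v$ is $\Pi(\xi)$ times a smooth vector function on $\R^N\setminus\{0\}$. So $\sigma$ is a positive solution. Near the origin,
$$
 \mathcal J_s*(\mathbf 1_{B_1}\sigma)\gtrsim|x|^{s-a}.
$$
Hence (a) fails whenever $0<s\leq a-N/p$.

It remains to compute $\kappa_P$. Each nonempty $\Sigma_v$ is given by an equation $\Pi(\xi)=c|\xi|^{2J}$ with $c$ real. Suppose that such an equation holds on a two-dimensional subspace $H$. For each $j$, the plane $H$ contains a nonzero vector orthogonal to $e_j$, and $\pi_{e_j}=|\xi|^2$ at that vector. So no factor vanishes identically on $H$, and $c\neq0$. The polynomial $|\xi|^2$ on $H$ is irreducible over $\R$. By unique factorization, each $\pi_{e_j}$ is a multiple of it on $H$, and hence equal to it. This forces $e_j\perp H$ for all $j$, which is impossible.

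So no $\Sigma_v\cup\{0\}$ contains a plane, and in particular $P$ is cancelling. Since $\Sigma_{(1,0)}$ is nonempty, $\kappa_P=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{AR} A. Arroyo-Rabasa, Complex-ellipticity, dimensional estimates and plane wave rigidity in $BV^{\mathbb A}$, arXiv:2606.12061 (2026).

\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch and F. Rindler, Dimensional estimates and rectifiability for measures satisfying linear PDE constraints, \emph{Geom. Funct. Anal.} \textbf{29} (2019), 639--658.

\bibitem{Ars1} D. Ars\'enio, The trace-free Beurling--Ahlfors transform and the Bourgain--Brezis problem for Hodge systems, arXiv:2608.04237 (2026).

\bibitem{Ars2} D. Ars\'enio, Bourgain--Brezis selection maps for Hodge systems in Besov and Triebel--Lizorkin spaces, arXiv:2609.33876 (2026).

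\bibitem{ASW} R. Ayoush, D. Stolyarov and M. Wojciechowski, Sobolev martingales, \emph{Rev. Mat. Iberoam.} \textbf{37} (2021), 1225--1246.

\bibitem{Bourgain92} J. Bourgain, Some consequences of Pisier's approach to interpolation, \emph{Israel J. Math.} \textbf{77} (1992), 165--185.

\bibitem{BB03} J. Bourgain and H. Brezis, On the equation $\operatorname{div}Y=f$ and application to control of phases, \emph{J. Amer. Math. Soc.} \textbf{16} (2003), 393--426.

\bibitem{BB07} J. Bourgain and H. Brezis, New estimates for elliptic equations and Hodge type systems, \emph{J. Eur. Math. Soc.} \textbf{9} (2007), 277--315.

\bibitem{BMR} P. Bousquet, P. Mironescu and E. Russ, A limiting case for the divergence equation, \emph{Math. Z.} \textbf{274} (2013), 427--460.

\bibitem{BRWY} P. Bousquet, E. Russ, Y. Wang and P.-L. Yung, Approximation in higher-order Sobolev spaces and Hodge systems, \emph{J. Funct. Anal.} \textbf{276} (2019), 1430--1478.

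\bibitem{Brezis} H. Brezis, Some of my favorite open problems, \emph{Rend. Lincei Mat. Appl.} \textbf{34} (2023), 307--335.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, Boston, 1997, 45--93.

\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies and R. DeVore, Harmonic analysis of the space BV, \emph{Rev. Mat. Iberoam.} \textbf{19} (2003), 235--263.

\bibitem{Curca} E. Curc\u a, Bourgain--Brezis spaces obtained by real interpolation, arXiv:2604.23158 (2026).

\bibitem{Dai} X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, Bounded representatives in critical Sobolev--Hodge spaces, arXiv:2608.07845 (2026).

\bibitem{Mazya} V. Maz'ya, Bourgain--Brezis type inequality with explicit constants, \emph{Contemp. Math.} \textbf{445} (2007), 247--252.

\bibitem{ST} H.-J. Schmeisser and H. Triebel, \emph{Topics in Fourier Analysis and Function Spaces}, Wiley, Chichester, 1987.

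\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{StoHLS} D. Stolyarov, Hardy--Littlewood--Sobolev inequality for $p=1$, \emph{Sb. Math.} \textbf{213} (2022), 844--889; arXiv:2010.05297.

\bibitem{StoDim} D. Stolyarov, Dimension estimates for vectorial measures with restricted spectrum, \emph{J. Funct. Anal.} \textbf{284} (2023); arXiv:2010.14961.

\bibitem{StoTrace} D. Stolyarov, Trace inequalities for Sobolev martingales, arXiv:2211.13456 (2022).

\bibitem{Triebel} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{VS13} J. Van Schaftingen, Limiting Sobolev inequalities for vector fields and canceling linear differential operators, \emph{J. Eur. Math. Soc.} \textbf{15} (2013), 877--921.

\bibitem{Zhang} C. Zhang, A counterexample to a Bourgain--Brezis sum-space estimate, arXiv:2610.35882 (2026).

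\end{thebibliography}
\end{document}
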